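\documentclass{article}

\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sw}{\mathrm{sw}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}
\newenvironment{proof}[1][]{\par\medskip\noindent{\em Proof#1.}\ }{\hfill$\Box$\par\bigskip}

\title{Minimax geodesics on spheres with different\\ asymptotic Maslov indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{abstract}
By the resonance theorem of Hingston and Rademacher, the ratio between the degree and the critical level of a homology class of the free loop space of $S^n$, $n\geq 3$, converges as the degree diverges. We answer three questions which this theorem left open. First, it does not extend to $S^1$-equivariant homology, not even for analytic metrics arbitrarily close to the round one. For a family of rotationally symmetric metrics we compute the limit of the ratio along the powers of the Euler class, by using the asymptotic Maslov index to locate the minimax geodesics in phase space. Second, for $n\geq 6$ the ordinary limit depends on the characteristic of the coefficient field. Third, for $n\geq 4$ a multiple of the generator of the lowest positive-degree integral homology group can have a much smaller critical level than the generator itself.
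\end{abstract}

\section*{Introduction}

The closed geodesics of a Riemannian or Finsler metric on a compact manifold are the critical points of the energy on the free loop space $\Lambda$. A homology class $X$ of $\Lambda$ has a {\em critical level} $\crit(X)$, obtained by minimizing the length of the longest loop over the cycles which represent $X$. When positive, this number is the length of a closed geodesic whose Morse index is close to the degree of $X$. Gromov \cite{gro78} proved that on a simply connected manifold the critical level and the degree are comparable.

Their ratio has a dynamical meaning. Up to a bounded error, the Morse index counts conjugate points, so the ratio is close to the number of conjugate points per unit length along the minimax geodesic. This frequency is the {\em asymptotic Maslov index}, which Ruelle \cite{rue85} defined for invariant measures and proved to be continuous. Abbondandolo and Figalli \cite{af08} turned this relation into a tool. For time-periodic systems, they consider minimax orbits of period $k$ coming from classes of degree $d$, and let $d/k$ tend to a number $r$. The topology then fixes the asymptotic Maslov index of the orbits in the limit, and Gromov's estimate allows them to extract an invariant measure with index $r$.

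For geodesic flows the period cannot be prescribed, and one has to ask which values of $r$ the topology selects. Hingston and Rademacher \cite{hr13} found that on $S^n$, $n\geq 3$, each field $\K$ selects just one: there is a number $\alpha_{\K}>0$, the {\em global mean frequency}, such that
\[
\deg X-\alpha_{\K}\,\crit(X)
\]
is bounded as $X$ varies among the non-zero homogeneous classes in $H_*(\Lambda;\K)$. Cieliebak, Oancea and Shelukhin \cite{cos26} have recently studied this resonance on the other compact rank one symmetric spaces. In the $S^1$-equivariant setting, the analogous ratio along the powers of the Euler class had been considered earlier by Ekeland and Hofer \cite{eh87} for convex hypersurfaces, and by Rademacher \cite{rad94} for geodesics. Its accumulation points form the {\em index interval}. The following questions arise in the introduction and in Section 3 of \cite{hr13}.
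\begin{enumerate}
\item Does the resonance theorem extend to equivariant homology? This would force the index interval to be a point, and would improve the known estimates on the number of closed geodesics with a given frequency.
\item Can the critical levels of a loop space depend on the coefficients? In particular, can $\alpha_{\K}$ depend on $\K$?
\item If $X$ generates $H_{n-1}(\Lambda;\Z)$, are there a metric on $S^n$ and an integer $k\neq 0$ with $\crit(kX)<\crit(X)$?
\end{enumerate}
Chambers and Liokumovich \cite{cl19} gave a partial answer to (iii) on the two-sphere. We are not aware of earlier answers in higher dimension.

Our main result is that the answer to (i) is negative for every $n\geq 3$. Consider the metrics
\begin{equation}
\label{cheeger}
g_{\tau}=dt^2+\frac{\sin^2 t}{1+\tau\sin^2 t}\,d\theta^2,\qquad (t,\theta)\in(0,\pi)\times S^{n-1},\quad \tau>0,
\end{equation}
which extend analytically to $S^n$ and converge to the round metric for $\tau\to 0$. We prove that their global mean frequency is $(n-1)/\pi$ over every field, whereas their index interval is the single point
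\[
\frac{1}{\pi}\sqrt{(n-1)^2+\tau(n-2)^2}.
\]
These two numbers are the smallest and the largest asymptotic Maslov index of an invariant measure of $g_\tau$. The same computation applies to a whole class of rotationally symmetric Finsler metrics.

The proof uses the idea of \cite{af08} along a path of metrics. If the ratio between degree and critical level were too small, the asymptotic Maslov index would confine the minimax geodesics to the vicinity of the meridians. Their lengths would then be almost unaffected when the parallels are shrunk. However, the powers of the Euler class are detected by loops lying in the parallels, and these become arbitrarily short. Following a minimax value by differentiating at its critical points is a familiar device, see Struwe \cite{str90} and Bolle \cite{bol99}. The formula which we obtain resembles the asymptotics of the capacities of convex toric domains computed by Gutt and Hutchings \cite{gh18}, but we make no use of Floer theory.

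The last two sections answer (ii) and (iii) in the affirmative, by direct constructions. For $n\geq 6$ and any finite set of primes, we find a metric whose global mean frequency in these characteristics is at most about half of its value in all the others. For $n\geq 4$, we show that $\crit(X)/\crit(16X)$ can be arbitrarily large. For the spectral invariants of Hamiltonian diffeomorphisms, a dependence on the coefficients was discovered by Kawamoto and Shelukhin \cite{ks24}.

Some problems are not settled here. We do not know whether the index interval of every metric is a point: our result shows only that this cannot be deduced from an equivariant resonance theorem. Nor do we know whether $\alpha_\K$ can depend on $\K$ for $3\leq n\leq 5$, or whether (iii) has a positive answer for $n=3$.

\section{Critical levels and the asymptotic Maslov index}

Let $F$ be a Finsler metric on $S^n$, $n\geq 2$. We set $\Lambda=W^{1,2}(\R/\Z,S^n)$ and
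\[
\Lambda^a=\Bigl\{\gamma\in\Lambda \;\Big|\; \int_0^1F(\dot\gamma)^2\leq a^2\Bigr\}.
\]
Loops in $\Lambda^a$ have length at most $a$, and $\Lambda^0\cong S^n$ consists of the constant loops. The critical level $\crit(X)$ is the infimum of the numbers $a$ such that $X$ comes from $\Lambda^a$. The same definition applies to relative and to equivariant homology.

Equivariant groups refer to the rotation action of $S^1$, and always have rational coefficients. Let $u\in H^2(BS^1;\Q)$ be the Euler class, let $x$ generate $H^n(S^n;\Q)$, and let $\partial^*$ be the connecting homomorphism of the pair $(\Lambda,\Lambda^0)$. We set
\[
z_j:=\partial^*(xu^j)=z_0u^j\in H^{d_j}_{S^1}(\Lambda,\Lambda^0),\qquad d_j:=n+1+2j.
\]
By a theorem of Goodwillie \cite{goo85}, the restriction to a constant loop is an isomorphism from $u^{-1}H^*_{S^1}(\Lambda)$ to $\Q[u,u^{-1}]$. Hence an extension of $xu^j$ to $\Lambda$ would be annihilated by a power of $u$, which is not the case for $xu^j$. So $z_j\neq 0$, and we can define
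\[
a_j(F):=\inf\{a \mid z_j\neq 0 \mbox{ in } H^*_{S^1}(\Lambda^a,\Lambda^0)\},\qquad \nu_j(F):=\frac{d_j}{a_j(F)}.
\]
The index interval is the set of accumulation points of $(\nu_j(F))$. If $F\leq KF'$, then each critical level of $F$, including $a_j$, is at most $K$ times the corresponding level of $F'$.

The asymptotic Maslov index $\hat\mu$ of a unit speed geodesic is its mean number of conjugate points per unit length, counted with multiplicity. Its integral against an invariant probability measure on the unit cotangent bundle is the asymptotic Maslov index of that measure, and it is continuous under narrow convergence, see \cite{rue85} and \cite[Sections 3 and 5]{af08}. For a closed geodesic $\gamma$ of length $a$, the number $a\,\hat\mu(\gamma)$ is the average index of Bott, and
\begin{equation}
\label{bott}
|\ind\gamma-a\,\hat\mu(\gamma)|\leq n-1,
\end{equation}
see \cite{rad89}. The next statement is the autonomous form of the relation between degree and asymptotic Maslov index on which \cite{af08} is based. It is well known, compare \cite{rad94,hr13}.

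\begin{lem}
\label{carrier}
Let $a$ be either the critical level of a non-zero class in $H_d(\Lambda;\K)$ with $d>n$, or the number $a_j(F)$, in which case we set $d=d_j$. Then there is a closed geodesic $\gamma$ of length $a$ such that
\[
|d-a\,\hat\mu(\gamma)|\leq n.
\]
\end{lem}

\begin{proof}
Low sublevels retract equivariantly onto $\Lambda^0$, so $a>0$. Assume first that $F$ is bumpy. For small $\epsilon>0$, the pair $(\Lambda^{a+\epsilon},\Lambda^{a-\epsilon})$ has non-zero ordinary, respectively equivariant, homology in degree $d$. A non-degenerate critical circle of index $i$ contributes only to the degrees $i$ and $i+1$ in the first case, and only to the degree $i$ in the second. So some closed geodesic of length $a$ has index $d$ or $d-1$, and (\ref{bott}) applies.

In general, we approximate $F$ by bumpy metrics \cite{rt22}. The critical levels converge, and a subsequence of the geodesics just found converges to a closed geodesic of $F$. The inequality passes to the limit, because the average index depends continuously on the linearized flow.
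\end{proof}

Since $\hat\mu$ is bounded, the critical levels diverge with the degree. Thus every accumulation point of $d/a$ is the asymptotic Maslov index of an invariant measure, namely of a narrow limit of minimax geodesics. For the round metric, all these points equal $(n-1)/\pi$.

From now on $n\geq 3$. We shall use the resonance theorem \cite[Theorem 1.1]{hr13} as stated in the introduction. It allows us to compute $\alpha_\K$ along any sequence of non-zero classes of diverging degree, and two such sequences are at hand. The Pontryagin ring of the based loop space $\Omega$ is $\K[U]$, with $\deg U=n-1$. In the Wang sequence of the fibration $\Lambda\to S^n$, the connecting map is the graded commutator with $U$, which vanishes on the even powers of $U$. Therefore, over every field:
\begin{enumerate}
\item for $k$ odd, the image $X_k\in H_{k(n-1)}(\Lambda;\K)$ of $U^k$ is not zero;
\item for $k$ even, there is a class $Y_k\in H_{k(n-1)+n}(\Lambda;\K)$ whose intersection with the fiber $\Omega$ is $U^k$.
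\end{enumerate}
The classes $Y_k$ yield the following estimates, which are proved in Appendix A.

\begin{prop}
\label{altern}
Let $F$ be reversible, and let $A_1,A_2\subset S^n$ be non-empty compact sets at distance at least $D>0$.
\begin{enumerate}
\item For every field $\K$, there holds $\alpha_\K\leq (n-1)/D$.
\item If $A_1$ and $A_2$ carry $\K$-cycles which have positive dimensions adding up to $n-1$ and non-zero linking number, then $\alpha_\K\leq (n-1)/(2D)$.
\end{enumerate}
\end{prop}

\section{The asymptotic Maslov index of rotationally symmetric metrics}

We write the points of $S^n\subset\R^n\times\R$ as $(\sin t\;\theta,\cos t)$, with $t\in[0,\pi]$ and $\theta\in S^{n-1}$. Let $\rho$ be the round norm of a covector $p=(p_t,p_\theta)$, and let $\sigma=|p_\theta|$ be the norm of its angular momentum with respect to $O(n)$. Then
\[
\rho^2=p_t^2+\frac{\sigma^2}{\sin^2t},\qquad 0\leq\sigma\leq\rho,
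\]
and $\sigma^2$ is a smooth quadratic form on the fibers of $T^*S^n$.

We call a function $h(\rho,\sigma)$ on the cone $\{|\sigma|\leq\rho,\ \rho>0\}$ {\em admissible} if it is smooth, convex, positively homogeneous of degree one, even in $\sigma$, and satisfies $h_\rho>0$. Here subscripts denote partial derivatives. An admissible function has $h_\sigma\geq0$ for $\sigma\geq 0$. It defines a smooth and strongly convex norm on the fibers of $T^*S^n$, and we denote the dual reversible Finsler metric by $F_h$. The geodesic flow of $F_h$ is the Hamiltonian flow of $h$ on $\{h=1\}$, and $\rho$ and $\sigma$ are first integrals. The metric (\ref{cheeger}) corresponds to $h=\sqrt{\rho^2+\tau\sigma^2}$.

\begin{lem}
\label{index}
The asymptotic Maslov index of a geodesic of $F_h$ with first integrals $(\rho,\sigma)$ is
\[
\hat\mu=\frac{(n-1)\,h_\rho(\rho,\sigma)+(n-2)\,h_\sigma(\rho,\sigma)}{\pi}.
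\]
In particular, $\hat\mu\leq h(n-1,n-2)/\pi$.
\end{lem}

\begin{proof}
Assume first that $0<\sigma<\rho$. The flow of $\rho$ is the round geodesic flow, and the flow of $\sigma$ is the unit speed rotation in the plane of the angular momentum. These flows commute, and the flow of $h$ is their composition, run at the constant speeds $h_\rho$ and $h_\sigma$. So the geodesic lies in a great two-sphere $\Sigma$ through the poles. Its coordinate $t$ oscillates with period $2\pi/h_\rho$, and its longitude $\varphi$ in $\Sigma$ increases with mean speed $h_\rho+h_\sigma$.

The sphere $\Sigma$ is the fixed set of a group $O(n-2)$ of isometries. Hence the Jacobi equation, modulo the direction of the geodesic, splits into one scalar equation tangent to $\Sigma$ and $n-2$ equal scalar equations normal to $\Sigma$. By Sturm's separation theorem, the frequency of the conjugate points of each of them equals the frequency of the zeros of any non-trivial solution.

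The Killing field $\partial_\varphi$ solves the first equation. It is parallel to the geodesic exactly at the extrema of $t$, which have frequency $h_\rho/\pi$. The Killing fields of the rotations which tilt the plane of the angular momentum give the solution $\sin t\cos\varphi$ of the other equations, whose zeros have frequency $(h_\rho+h_\sigma)/\pi$. Adding up, we obtain the formula.

The geodesics with $\sigma=0$ are the meridians, and those with $\sigma=\rho$ are the great circles in the equator. Within each of these two families, all geodesics are congruent. So the formula extends to them by the narrow continuity of the asymptotic Maslov index.

The last assertion holds because a convex homogeneous function satisfies $dh(w)[w']\leq h(w')$ for all $w,w'$ in its domain.
\end{proof}

We shall compare $F_h$ with the metrics $F_s$ defined by the admissible functions
\begin{equation}
\label{path}
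h^s:=\rho+sq,\qquad q:=\sqrt{\sigma^2+\epsilon^2\rho^2},\qquad s>0.
\end{equation}
Here $\epsilon>0$ is a fixed parameter, which is omitted from the notation. The function $q$ is a first integral, and we always evaluate it on the level $\{h^s=1\}$.

\begin{lem}
\label{deriv}
The function $s\mapsto a_j(F_s)$ is locally Lipschitz. For almost every $s>0$, every closed geodesic of $F_s$ of length $a_j(F_s)$ satisfies
\[
\frac{d}{ds}\log a_j(F_s)=-q.
\]
\end{lem}

\begin{proof}
For $s\leq s'$ we have $h^s\leq h^{s'}\leq (s'/s)h^s$, which implies the first claim.

By the description of the flow given above, a closed geodesic is an iterated meridian, an iterated great circle in the equator, or a geodesic with $0<\sigma<\rho$ on which $h^s_\sigma/h^s_\rho$ is rational. In terms of $y=\sigma/\rho$,
\[
\frac{h^s_\sigma}{h^s_\rho}=\frac{sy}{\sqrt{y^2+\epsilon^2}+s\epsilon^2},
\]
and this expression has positive derivative with respect to $y$. Geodesics with the same value of $y$ are congruent. By the implicit function theorem, there are countably many smooth families $\gamma_i(s)$ of closed geodesics of $F_s$, each defined on an open interval, such that every closed geodesic of every $F_s$ is congruent to a member of one of them.

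Let $L_i(s)$ be the length of $\gamma_i(s)$. It is the action of a closed orbit on the level $\{h^s=1\}$, so the first variation formula gives
\[
L_i'(s)=-\int_0^{L_i(s)}\partial_sh^s=-q\,L_i(s).
\]
Two locally Lipschitz functions have equal derivatives almost everywhere on the set where they agree. We apply this to $a_j(F_s)$ and to each of the countably many functions $L_i$.
\end{proof}

\section{The equivariant frequency}

We can now state our main result.

\begin{thm}
\label{main}
Let $n\geq 3$ and let $h$ be admissible. Then, for every field $\K$,
\[
\alpha_\K(F_h)=\frac{h(n-1,0)}{\pi},\qquad \lim_{j\to\infty}\nu_j(F_h)=\frac{h(n-1,n-2)}{\pi}.
\]
\end{thm}

Lemma \ref{index} gives the upper bound for $\nu_j$. The difficulty lies in the lower bound, which says that the classes $z_j$ are carried by geodesics of almost maximal asymptotic Maslov index. We start with a rough estimate, which shows that these classes are cheap when the parallels are short.

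\begin{lem}
\label{susp}
If $h\geq s\sigma$ for $\sigma\geq 0$, with $s>0$, then $\nu_j(F_h)\geq s/(2\pi)$ for every $j$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the free loop space of the round sphere $S^{n-1}$, and let $z_j'$ be the corresponding class, which has degree $d_j-1$. Since $n-1\geq 2$, Lemma \ref{carrier} applies, and the level $a_j'$ of $z_j'$ satisfies
\[
a_j'\leq\frac{\pi}{n-2}\,(d_j-1+n-1)<2\pi d_j.
\]
Set $I=[0,\pi]$ and consider the equivariant map
\[
S:I\times\Gamma\to\Lambda,\qquad S(t,\gamma)=(\sin t\;\gamma,\cos t).
\]
It sends $\partial I\times\Gamma$ to the two poles and $I\times\Gamma^0$ to $\Lambda^0$. On the constant loops, it is the degree one map which presents $S^n$ as the suspension of $S^{n-1}$. By the naturality of the connecting homomorphism, and up to the normalization of $x$,
\[
S^*z_j=\pm\, e\times z_j'\quad\mbox{in } H^*_{S^1}\bigl((I,\partial I)\times(\Gamma,\Gamma^0)\bigr),
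\]
where $e$ generates $H^1(I,\partial I;\Q)$.

By the assumption on $h$, a vector $(0,\dot\theta)$ tangent to a parallel has $F_h$-norm at most $|\dot\theta|/s$. So $S$ maps $I\times\Gamma^a$ into $\Lambda^{a/s}$. For $a>a_j'$, the class $e\times z_j'$ does not vanish on $I\times \Gamma^a$, and hence $z_j$ does not vanish on $\Lambda^{a/s}$. We conclude that $a_j(F_h)\leq 2\pi d_j/s$.
\end{proof}

The next lemma transports this information backwards along the path (\ref{path}), and makes it sharp.

\begin{lem}
\label{sharp}
Let $s_0>0$ and $0<\delta<1/2$, and set
\[
A:=\frac{n-1+(1-\delta)(n-2)s_0}{\pi},\qquad s_1:=\max\{s_0,2\pi A\}.
\]
Then, for every $\epsilon>0$,
\[
\liminf_{j\to\infty}\nu_j(F_{s_0})\geq(A-\delta)\,e^{-s_1\epsilon/\sqrt\delta}.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{carrier} and \ref{index}, the levels $a_j(F_s)$ diverge uniformly for $s\in[s_0,s_1]$. Fix $j$ so large that $n/a_j(F_s)<\delta$ on this interval, and write $\nu(s)=\nu_j(F_s)$. We may assume that $\nu(s_0)<A-\delta$. Lemma \ref{susp} gives $\nu(s_1)\geq A$, so there is a first $s_*\in(s_0,s_1]$ such that $\nu(s_*)=A-\delta$.

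Let $s\in(s_0,s_*)$. By Lemma \ref{carrier}, there is a closed geodesic of $F_s$ of length $a_j(F_s)$ with
\[
\hat\mu\leq\nu(s)+\frac{n}{a_j(F_s)}<A.
\]
We have $h^s_\rho\geq 1$ and $h^s_\sigma=s\sigma/q\geq s_0\sigma/q$. So Lemma \ref{index} shows that this geodesic satisfies $\sigma<(1-\delta)q$. Since $\rho\leq h^s=1$, it follows that
\[
\epsilon^2\geq\epsilon^2\rho^2=q^2-\sigma^2>\delta q^2.
\]
By Lemma \ref{deriv}, we obtain $(\log\nu)'(s)=q<\epsilon/\sqrt\delta$ for almost every $s\in(s_0,s_*)$. Integrating this inequality, we find
\[
\nu(s_0)\geq\nu(s_*)\,e^{-s_1\epsilon/\sqrt\delta},
\]
as required.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
Since $h\geq h(1,0)\rho$, the comparison with the round metric gives $\alpha_\K\geq h(n-1,0)/\pi$. The covector $dt$ has norm $h(1,0)$, so the poles are at distance at least $\pi/h(1,0)$. The opposite inequality now follows from Proposition \ref{altern} (i).

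By Lemmas \ref{carrier} and \ref{index}, the upper limit of $\nu_j(F_h)$ is at most $h(n-1,n-2)/\pi$. In order to bound the lower limit, we write the differential of $h$ at $(n-1,n-2)$ as $b\,(1,s_0)$, with $b>0$ and $s_0\geq 0$. By convexity and homogeneity,
\[
h\geq b\,(\rho+s_0\sigma),\qquad h(n-1,n-2)=b\,\bigl(n-1+(n-2)s_0\bigr).
\]
If $s_0=0$, it is enough to compare $F_h$ with the round metric. Otherwise, the inequality $q\leq\sigma+\epsilon\rho$ yields
\[
h^{s_0}\leq(1+s_0\epsilon)(\rho+s_0\sigma)\leq\frac{1+s_0\epsilon}{b}\,h.
\]
Passing to the dual norms and applying Lemma \ref{sharp}, we get
\[
\liminf_{j\to\infty}\nu_j(F_h)\geq\frac{b}{1+s_0\epsilon}\,(A-\delta)\,e^{-s_1\epsilon/\sqrt\delta}.
\]
The numbers $A$ and $s_1$ do not depend on $\epsilon$. Letting first $\epsilon$ and then $\delta$ tend to zero, we obtain the lower bound $h(n-1,n-2)/\pi$.
\end{proof}

The discrepancy between the two frequencies rules out an equivariant resonance theorem, whatever its slope.

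\begin{cor}
\label{noreso}
Let $n\geq 3$ and $\tau>0$, and endow $S^n$ with the metric $g_\tau$. Then there is no number $\beta$ such that $\deg W-\beta\,\crit(W)$ is bounded on the non-zero homogeneous classes $W\in H_*^{S^1}(\Lambda,\Lambda^0)$.
\end{cor}

\begin{proof}
Since $z_j$ does not vanish on $\Lambda^{a_j+1}$, it pairs non-trivially with some class $W_j$ of degree $d_j$ such that $\crit(W_j)\leq a_j+1$. By Theorem \ref{main}, a number $\beta$ as above would satisfy
\[
\beta\geq\frac1\pi\sqrt{(n-1)^2+\tau(n-2)^2}>\alpha_\Q.
\]
Now consider the rational Gysin sequence of the pair $(\Lambda,\Lambda^0)$,
\[
\cdots\to H_d\to H_d^{S^1}\to H_{d-2}^{S^1}\stackrel{T}{\longrightarrow}H_{d-1}\to\cdots.
\]
The equivariant Betti numbers of this pair are bounded \cite{hin84}, while $H_d\neq 0$ for infinitely many $d$. If $T$ vanished in all large degrees, we would have $\dim H_d^{S^1}=\dim H_{d-2}^{S^1}+\dim H_d$ for all large $d$, a contradiction. So there are classes $W$ of arbitrarily large degree with $TW\neq 0$.

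The Gysin sequence is natural with respect to the inclusion of sublevels, and hence $\crit(W)\geq\crit(TW)$. In large degrees, relative and absolute ordinary homology agree. The resonance theorem, applied to the classes $TW$, then gives $\beta\leq\alpha_\Q$.
\end{proof}

\begin{rem}
{\rm For $g_\tau$, Lemma \ref{index} reads $\pi\hat\mu=(n-1)\rho+(n-2)\tau\sigma$, where $\rho^2+\tau\sigma^2=1$. The maximum is attained for $\sigma/\rho=(n-2)/(n-1)$. The minimum is attained by the meridians, because $1-\rho=\tau\sigma^2/(1+\rho)\leq\tau\sigma/2$. So the two frequencies of Theorem \ref{main} are the end-points of the range of the asymptotic Maslov index. Since critical levels vary by a factor close to one under a $C^0$-small change of the metric, Corollary \ref{noreso} holds in a $C^0$-neighborhood of each $g_\tau$.}
\end{rem}

\section{The dependence on the field}

In the previous examples, the global mean frequency is the same over all fields. This is not a general fact.

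\begin{thm}
\label{fields}
Let $n\geq 6$, let $m\geq 2$ be an integer, and let $\eta>0$. There is a Riemannian metric on $S^n$ with the following properties:
\begin{enumerate}
\item if $m$ is invertible in $\K$, then $(n-1)/(1+\eta)\leq\alpha_\K\leq n-1$;
\item if $m$ vanishes in $\K$, then $\alpha_\K\leq(n-1)/2$.
\end{enumerate}
\end{thm}

We shall stretch a hypersurface which separates two Moore spaces. When $m$ is inverted, the two sides look like balls, and each factor $U$ costs one crossing of the neck. Modulo a prime divisor of $m$, the two sides are linked, and each factor costs two crossings.

\begin{proof}
The complex $S^1\cup_me^2$ embeds in $\R^4$, for instance as the image of the unit disc under $w\mapsto(w^m,(1-|w|)w)$. So its suspension can be realized as a polyhedron $P\subset S^5\subset S^n$. It is simply connected, and its only non-zero reduced homology group is $H_2(P;\Z)=\Z/m$. Write
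\[
S^n=W_-\cup\bigl(N\times[0,1]\bigr)\cup W_+,
\]
where $W_-$ is a smooth regular neighborhood of $P$ with boundary $N$. Since $P$ has codimension at least three, the manifolds $W_-$, $N$ and $W_+$ are simply connected.

Let $f:S^n\to[0,1]$ be a smooth function which equals $0$ on $W_-$ and $1$ on $W_+$, and which on $N\times[0,1]$ is a non-decreasing function of the second variable. We claim that the metric
\[
g=df^2+\epsilon^2g_0,
\]
where $g_0$ is the round metric, has the required properties when $\epsilon$ is small.

The sets $W_-$ and $W_+$ are at distance at least one, so $\alpha_\K\leq n-1$ by Proposition \ref{altern} (i). By Alexander duality, the linking pairing between $H_2(W_-;\K)$ and $H_{n-3}(W_+;\K)$ is non-degenerate. If $m$ vanishes in $\K$, the first of these groups is not zero, and Proposition \ref{altern} (ii) proves (ii).

It remains to bound $\alpha_\K$ from below when $m$ is invertible in $\K$. Over $\Z[1/m]$, both $W_-$ and $W_+$ are acyclic, and $N$ has the homology of $S^{n-1}$. We apply the Hurewicz theorem modulo the class of finite abelian groups whose order divides a power of $m$ \cite{ser53}. It shows that the homotopy groups of $W_\pm$ belong to this class, and that there is a map $\psi:S^{n-1}\to N$ whose degree $d$ divides a power of $m$. After replacing $\psi$ by a suitable multiple, we may assume that it is null-homotopic both in $W_-$ and in $W_+$.

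We obtain a Lipschitz map $\Psi:S^n\to S^n$ of degree $\pm d$ by setting
\[
\Psi(t,\theta)=(\psi(\theta),3t/\pi-1)\in N\times[0,1]\qquad\mbox{for }\pi/3\leq t\leq 2\pi/3,
\]
and by using the null-homotopies to map the two caps into $W_-$ and $W_+$. We may take $\Psi$ to be piecewise smooth. The function $f\circ\Psi$ depends only on $t$, and increases from $0$ to $1$. So the meridian arcs $c_\theta$ from $t=0$ to $t=\pi$ have a common smooth parametrization on $[0,1]$ along which $f\circ\Psi$ has speed at most $1+\eta/2$. For small $\epsilon$, all the curves $\Psi\circ c_\theta$ have $g$-speed at most $1+\eta$.

Fix $\theta_0\in S^{n-1}$. For $k$ odd, the concatenations
\[
c_{\theta_1}*c_{\theta_2}^{-1}*\dots*c_{\theta_k}*c_{\theta_0}^{-1},\qquad(\theta_1,\dots,\theta_k)\in(S^{n-1})^k,
\]
form a cycle representing $\pm X_k$. Its image under $\Psi$ represents $\pm d^kX_k$ and lies in $\Lambda^{(k+1)(1+\eta)}$. Since $d$ is invertible in $\K$, we have $\crit(X_k)\leq(k+1)(1+\eta)$. Letting $k$ tend to infinity, we get $\alpha_\K\geq(n-1)/(1+\eta)$.
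\end{proof}

\section{Integer coefficients}

The evaluation map $\ev:S^1\times\Lambda M\to M$ of a space $M$ defines a homomorphism
\[
\sw:H_r(\Lambda M;\Z)\to H_{r+1}(M;\Z),\qquad \sw(z):=\ev_*([S^1]\times z),
\]
which gives the class swept out by a family of loops. For $M=S^n$, $n\geq3$, and $r=n-1$, it is an isomorphism between infinite cyclic groups. Let $X$ be a generator of $H_{n-1}(\Lambda;\Z)$.

\begin{thm}
\label{integer}
For every $n\geq 4$ and every $R>0$, there is a Riemannian metric on $S^n$ such that $\crit(X)>R\;\crit(16X)$.
\end{thm}

We use the decomposition
\[
S^4=W_-\cup\bigl(N\times[-1,1]\bigr)\cup W_+,
\]
in which $W_\pm$ are tubular neighborhoods of two Veronese projective planes and $N=S^3/Q_8$, the quotient by the quaternion group. See for instance \cite{mas74}. Let $f_0:S^4\to[-1,1]$ be a smooth function which equals $\pm1$ on $W_\pm$, and which on $N\times[-1,1]$ is a non-decreasing function of the second variable, agreeing with it near zero.

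\begin{lem}
\label{sixteen}
There is a three-cycle $z$ in $\Lambda S^4$ with $\sw(z)=16[S^4]$, consisting of loops on which $f_0$ is constant.
\end{lem}

\begin{proof}
Let $v\in H_2(\Lambda N;\Z)$ be the image of a generator of $H_2(\Omega S^3;\Z)$ under the covering map, so that $\sw(v)=\pm8[N]$. The maps $S^3\to N\to W_\pm\simeq\R P^2$ lift to $S^2$. The group $H_2(\Omega S^2;\Z)$ is generated by the square of a class $U$ of degree one, and $2U^2$ is a graded commutator, which vanishes in the free loop space. So $2v$ vanishes in both $H_2(\Lambda W_\pm;\Z)$.

By the Mayer--Vietoris sequence, $2v$ is the boundary of a three-dimensional class of the space
\[
\Lambda W_-\cup\bigl(\Lambda N\times[-1,1]\bigr)\cup\Lambda W_+,
\]
which consists of loops on which $f_0$ is constant. Up to sign, $\sw$ commutes with the Mayer--Vietoris boundary maps, and the boundary of $[S^4]$ is $[N]$. So this class sweeps out $\pm16[S^4]$.
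\end{proof}

\begin{lem}
\label{eight}
For every $v\in H_2(\Lambda N;\Z)$, the class $\sw(v)$ is a multiple of $8[N]$.
\end{lem}

\begin{proof}
The components of $\Lambda BQ_8$ are classifying spaces of centralizers in $Q_8$. These groups are cyclic or equal to $Q_8$, so their second integral homology vanishes. By naturality, $\sw(v)$ is mapped to zero in $H_3(BQ_8;\Z)$. The latter group is cyclic of order eight, and is generated by the image of $[N]$.
\end{proof}

\begin{proof}[ of Theorem \ref{integer}]
Write the points of $S^n$ as $(\sqrt{1-|w|^2}\,\xi,w)$, with $\xi\in S^4$ and $w$ in the closed unit ball of $\R^{n-4}$. Let $\chi$ be a smooth function which equals one on $[0,1/2]$ and vanishes near $1$. Set
\[
f:S^n\to\R^{n-3},\quad f(\xi,w):=\bigl(\chi(|w|)f_0(\xi),w\bigr),\qquad g:=|df|^2+\epsilon^2g_0.
\]
We place the cycle of Lemma \ref{sixteen} in each slice $\{w=\mathrm{const}\}$. This produces an $(n-1)$-chain whose boundary consists of constant loops. Since $H_{n-2}(S^n;\Z)=0$, we can close it up inside $\Lambda^0$. The resulting cycle does not depend on $\epsilon$, represents $\pm16X$, and consists of loops on which $f$ is constant. Therefore $\crit(16X)\leq C\epsilon$ for some constant $C$.

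We now bound $\crit(X)$ from below independently of $\epsilon$. Denote by $B_r$ the open ball of radius $r$ about the origin of $\R^{n-3}$. Choose $\delta>0$ so small that $f^{-1}(B_{4\delta})$ is a tube $N\times B_{4\delta}$ on which $f$ is the projection. Let $\omega$ generate $H^{n-3}(\R^{n-3},\R^{n-3}\setminus B_\delta;\Z)$ and let $x_N$ generate $H^3(N;\Z)$. The class $f^*\omega\cup x_N$, extended by zero outside the tube, generates $H^n(S^n;\Z)$.

Let $z\in H_{n-1}(\Lambda^\delta;\Z)$, and set $e(\gamma):=f(\gamma(0))$. Every $\gamma\in\Lambda^\delta$ satisfies $|f\circ\gamma-e(\gamma)|<\delta$. Hence the loops in
\[
\mathcal{U}:=\{\gamma\in\Lambda^\delta \mid |e(\gamma)|<3\delta\}
\]
lie in the tube. Moreover, the linear homotopy between the maps $f\circ\ev$ and $e$ on $S^1\times\Lambda^\delta$ stays outside $B_\delta$ wherever $|e|\geq2\delta$. By excision and homotopy invariance,
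\[
\langle f^*\omega\cup x_N,\sw(z)\rangle=\pm\langle x_N,\sw(v)\rangle,
\]
where $v\in H_2(\Lambda N;\Z)$ is obtained from the class $e^*\omega\cap z\in H_2(\mathcal{U};\Z)$ by projecting the tube onto $N$. By Lemma \ref{eight}, this integer is divisible by eight. So $X$ does not come from $\Lambda^\delta$, and $\crit(X)\geq\delta$. Any $\epsilon<\delta/(CR)$ gives the desired metric.
\end{proof}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}

\section{Appendix: Loops which visit two sets alternately}

We prove Proposition \ref{altern} by a version of Chen's iterated integrals \cite{che77} which works over any field.

In case (i), let $Z_i$ be a point of $A_i$. In case (ii), let $Z_i\subset A_i$ be the given cycles. Choose the base point $*$ outside $A_1\cup A_2$, and let
\[
b_i\in H^{n-\dim Z_i}(S^n,S^n\setminus A_i;\K)
\]
be dual to $Z_i$. Let $w=(i_1,\dots,i_r)$ be a word in which the letters $1$ and $2$ alternate. Consider the simplex $\Delta^r=\{0\leq t_1\leq\dots\leq t_r\leq1\}$ and the map
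\[
\ev_r:\Delta^r\times\Omega\to(S^n)^r,\qquad(t_1,\dots,t_r,\gamma)\mapsto(\gamma(t_1),\dots,\gamma(t_r)).
\]
The sets $A_1$, $A_2$ and $\{*\}$ are pairwise disjoint, so the image of $\partial\Delta^r\times\Omega$ misses $A_{i_1}\times\dots\times A_{i_r}$. We can therefore form the slant product
\[
I_w:=\ev_r^*(b_{i_1}\times\dots\times b_{i_r})/[\Delta^r,\partial\Delta^r]\in H^*(\Omega;\K),
\]
to whose degree each letter $i$ contributes $n-1-\dim Z_i$. We set $I_\emptyset=1$. These classes have two properties.
\begin{description}
\item[Support.] The class $I_w$ vanishes on the space of loops of length less than $(r-1)D$. Indeed, such a loop cannot visit $A_{i_1},\dots,A_{i_r}$ in this order.
\item[Concatenation.] For $V,V'\in H_*(\Omega;\K)$,
\[
\langle I_w,V\cdot V'\rangle=\sum_{w=w'w''}\pm\langle I_{w'},V\rangle\,\langle I_{w''},V'\rangle.
\]
Indeed, the hyperplanes $t_i=1/2$ cut $\Delta^r$ into the products $\Delta^l\times\Delta^{r-l}$, and a concatenated loop passes through $*$ at time $1/2$.
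\end{description}

\begin{proof}[ of Proposition \ref{altern}]
In case (i), each letter has degree $n-1$ and $\langle I_{(i)},U\rangle=\pm1$. By the concatenation property, $\langle I_w,U^k\rangle=\pm1$ for an alternating word of length $r=k$.

In case (ii), the two letters have positive degrees which add up to $n-1$. So the only alternating words of degree $n-1$ have length two, and the word $w=(1,2,\dots,1,2)$ of length $r=2k$ satisfies
\[
\langle I_w,U^k\rangle=\pm\langle I_{(1,2)},U\rangle^k.
\]
Represent $U$ by a map $S^{n-1}\to\Omega$ whose adjoint has degree one. Through $\ev_2$, it defines an $(n+1)$-chain $C$ in $S^n\times S^n$, and $\langle I_{(1,2)},U\rangle$ is the intersection number of $C$ with $Z_1\times Z_2$, up to sign. The boundary of $C$ consists of three cycles of degree $\pm1$, carried by the diagonal, by $\{*\}\times S^n$ and by $S^n\times\{*\}$. Choose a chain $B$ in $S^n\setminus\{*\}$ with $\partial B=Z_1$. Among these three cycles, only the first one can meet $B\times Z_2$. Hence
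\[
C\cdot(Z_1\times Z_2)=\pm\,\partial C\cdot(B\times Z_2)=\pm\,B\cdot Z_2.
\]
This is the linking number of $Z_1$ and $Z_2$, so $\langle I_w,U^k\rangle\neq0$.

By the support property, in both cases $U^k$ cannot be represented by based loops of length less than $(r-1)D$. Now let $k$ be even, and assume that $Y_k$ comes from $\Lambda^a$. We cap it with the pull-back, under the evaluation at time zero, of the Thom class of a small ball about $*$. Then we join the initial points to $*$ by short radial segments. This represents $\pm U^k$ by based loops of length at most $a+1$. Therefore $\crit(Y_k)\geq(r-1)D-1$, and
\[
\alpha_\K=\lim_{k\to\infty}\frac{k(n-1)+n}{\crit(Y_k)},
\]
where the limit is taken over even $k$, is at most $(n-1)/D$ in case (i) and at most $(n-1)/(2D)$ in case (ii).
\end{proof}

\end{document}
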